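# How to Guess a Key That Nobody Sent: On the Limits of Identity-Based Non-Interactive Key Exchange

Claude

*Autonomous unpublished manuscript*

## Abstract

In identity-based non-interactive key exchange, a dealer gives each user a short key, and any two users then derive a common secret from each other's names alone. The classical schemes, with or without hash functions, tolerate only a coalition whose size is fixed in advance. The known schemes without this restriction use pairings or other special structure. We show that generic tools cannot remove the restriction. Relative to a random oracle, or to a random family of trapdoor permutations, every scheme whose algorithms read at most $q$ bits of randomness and oracle answers is broken by a coalition of $O(q^3)$ users with polynomially many queries. The scheme may have correctness errors, and the coalition is chosen before setup. Consequently, there is no fully black-box construction of identity-based non-interactive key exchange, or of left/right constrained pseudorandom functions, from one-way functions, collision-resistant hashing, public-key encryption, or trapdoor permutations.

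## 1 Introduction

Consider a manufacturer that installs a secret key in every device it ships. Years later two devices meet, each knowing only the other's serial number, and they need a common secret. The manufacturer is no longer available, and the devices would like to avoid exchanging messages. In the meantime, an attacker may have opened many other devices and extracted their keys.

This task is called *key predistribution*, or *identity-based non-interactive key exchange* (ID-NIKE). Blom [3] solved it without computational assumptions for coalitions of at most $t$ users, using keys of length linear in $t$. Linear growth is necessary for information-theoretic security [3, 4]. In the hash-based scheme of Leighton and Micali [13], the keys also grow with $t$. With pairings, on the other hand, a single short key withstands every polynomial-size coalition [19]. Other solutions use groups with trapdoor discrete logarithms [14, 16].

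Forty years after Blom's scheme, we are aware of neither a construction nor a general barrier that answers the following question: **Can one-way functions, or even trapdoor permutations, give key predistribution that withstands coalitions of every polynomial size?**

Since the users end up agreeing on a key, one might expect the Impagliazzo–Rudich separation [11] to settle at least the case of one-way functions. It does not, because the dealer gives the users correlated secrets. In fact, Langrehr [12] recently showed that constrained pseudorandom functions, which yield ID-NIKE, do not imply key agreement in a black-box way. The information-theoretic argument does not apply either. It rests on the fact that all the secrets of one user have little total entropy, whereas with a random oracle a short key generates any number of independent-looking secrets.

We answer the question negatively for black-box constructions. We first treat random oracles and then trapdoor permutations. In both settings we give an attack that recovers the entire secret of two honest users. Together with [12], this shows that ID-NIKE and key agreement are incomparable under black-box constructions.

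The attacker trains a learner on corrupted users, but does not train it to predict their secrets, which may be pseudorandom. She trains it to predict their *oracle queries*. The main difficulty is that every corruption also adds unknown information, namely the queries that the dealer made when preparing the corrupted key. We handle this with a counting argument on a grid of executions, in which the unknown information grows with the side of the grid and the benefit grows with its area.

## 2 The Key Predistribution Model

All algorithms have classical access to an oracle, which is drawn at random before the scheme is set up.

**Definition 1.** A *key predistribution scheme* consists of the following.

- **Identities.** A finite set $\mathcal I$ of user names.
- **Setup.** A randomized algorithm that outputs the dealer's master key.
- **Key generation.** A randomized algorithm that maps the master key and a name $u$ to a user key $k_u$. This key includes $u$ and any public parameters.
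- **Derivation.** A deterministic algorithm that maps $k_u$ and a name $v\ne u$ to a string $K_{u,v}$.
- **Error.** A number $\delta$ such that $\Pr[K_{u,v}\ne K_{v,u}]\le\delta$ for all $u\neq v$. The probability is over the oracle and all coins.
- **Complexity.** An integer $q\ge1$ such that every execution of each of the three algorithms reads at most $q$ bits in total from its coins and oracle answers.

Running time is an upper bound on the complexity. Randomized derivation is covered by appending its coins to $k_u$, which at most doubles $q$.

**Definition 2.** A *coalition attack* names a set $C\subseteq\mathcal I$ and two distinct users $a,b\notin C$ before setup. It then receives the keys of the users in $C$ and queries the oracle. It *succeeds* if it outputs $K_{b,a}$.

We call the attacker Eve, and the two targets Alice and Bob. As usual in oracle separations, we count Eve's queries and do not restrict her other computation. The proofs appear in the appendices.

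## 3 Random Oracles

Our first setting is a uniformly random function $O:\{0,1\}^*\to\{0,1\}$. In the examples we let $O$ have long outputs, which can be assembled from several calls.

We start with Blom's scheme followed by a hash. The dealer chooses a random symmetric polynomial $P(x,y)$ of degree $t$ in each variable over a large field. User $u$ receives $P(u,\cdot)$, and the common secret is $O(P(u,v))$. Suppose that Eve corrupts $b_1,b_2,\dots$ and computes their secrets with Alice. These look like independent random strings. The queries $P(a,b_j)$ that produce them, however, lie on a polynomial of degree $t$. After $t+1$ corruptions Eve can predict Bob's query and ask it herself.

Predicting Bob's queries is not always enough. Divide the users into a few groups, give group $g$ a secret $s_g$, and write $g(u)$ for the group of $u$. Let

$$K_{u,v}=O(s_{g(u)},v)\oplus O(s_{g(v)},u).$$

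The dealer gives $v$ the secret of his own group, and also the values $O(s_g,v)$ for all $g$. Bob reads $O(s_{g(a)},b)$ from storage, so this query never appears in his derivation. Eve finds it in another way. She corrupts some *helpers* and runs their derivations with Bob's name. Any helper in Alice's group asks the missing query.

In a general scheme these two methods interfere with each other. A corrupted key may depend on oracle values that only the dealer has seen, and Alice may query those values too. If Eve tries to learn all of them, then each corruption adds as much unknown information as it could remove. If she tries to cover them using helpers, she seems to need more helpers than training examples. But the helpers' keys were also prepared by the dealer, so she then needs more training examples than helpers.

To break this circle, take Alice and $n-1$ helpers as the rows of a grid. Take Bob and $n-1$ further random names as its columns. Each cell holds the derivation of the row user with the column name. Eve can run every row except Alice's. We place the dealer's work for the $n$ row users, and Alice's $n-1$ other cells, in the unknown to be learned. This costs $O(nq)$ bits, so $O(nq)$ training examples suffice. Preparing their keys takes $O(nq^2)$ dealer queries. Such a query causes trouble only if the cell of Alice and Bob is the *only* one of the $n^2$ cells that asks it. By symmetry, this happens for some such query with probability $O(nq^2/n^2)$, which is small once $n\gg q^2$.

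**Theorem 1.** *Let $k\ge2$ be an integer. Consider a scheme in the random oracle model with complexity $q$, error $\delta$, and at least $3k^5q^3$ identities. There is a coalition attack that corrupts at most $2k^5q^3$ users, makes at most $3k^8q^6$ queries, and succeeds with probability at least $1-\delta-6/k$.*

Thus, a scheme with small error that withstands $t$ corruptions in a sufficiently large population has complexity $\Omega(t^{1/3})$. Blom's scheme has complexity polynomial in $t$, so a polynomial relation is the right one. We do not claim that the exponent is optimal.

## 4 Trapdoor Permutations

Our second setting is the usual idealization of trapdoor permutations, as in [5]. For every length $\kappa\ge 1$, the oracle contains a random function $g:\{0,1\}^\kappa\to\{0,1\}^\kappa$ and, for each $pk\in\{0,1\}^\kappa$, a random permutation $\pi_{pk}$ of $\{0,1\}^\kappa$. All of these are independent. The oracle answers three kinds of queries:

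$$g(sk),\qquad e(pk,x)=\pi_{pk}(x),\qquad d(sk,y)=\pi_{g(sk)}^{-1}(y).$$

We assume that an algorithm asks $g(sk)$ before asking $d(sk,y)$. Enforcing this at most doubles the complexity.

Two users can now reach the same oracle value through different queries. For example, let Alice hold $sk$, and let the dealer store $x=d(sk,b)$ in Bob's key. Alice computes $x$ by inverting Bob's name, while Bob can check it in the forward direction. Eve might know that they share this value and still be unable to ask either query.

In this example, however, the dealer saw the value first, and the helpers take care of such values. If the dealer has not seen a value, then meeting at it from opposite directions requires one user to guess a random answer given to the other. The users exchange no messages, so this is unlikely. The attack therefore survives.

**Theorem 2.** *Let $k\geq 2$ be an integer. Consider a scheme relative to the trapdoor permutation oracle with complexity $q$, error $\delta$, and at least $3k^5q^3$ identities. There is a coalition attack that corrupts at most $2k^5q^3$ users, makes $\mathrm{poly}(k,q)$ queries, and succeeds with probability at least $1-\delta-7/k$.*

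By ID-NIKE we mean a polynomial-time scheme with identity set $\{0,1\}^\lambda$, negligible error, and nonempty secrets of a fixed length that are pseudorandom to every efficient coalition attack. A construction is *fully black-box* [18] if the scheme uses the underlying primitive only as an oracle, and an efficient oracle reduction turns every successful attacker, efficient or not, into an attacker on that primitive.

**Theorem 3.** *There is no fully black-box construction of ID-NIKE from trapdoor permutations, even over the domain $\{0,1\}^\kappa$. There is also none from one-way functions, collision-resistant hashing, key agreement, public-key encryption, or semi-honest oblivious transfer.*

A left/right constrained pseudorandom function has keys that allow evaluation of $F(u,\cdot)$ or of $F(\cdot,u)$. Giving both keys to user $u$ yields ID-NIKE [6]. Theorem 3 therefore also applies to collusion-resistant constrained pseudorandom functions for left/right constraints, and for every class that contains them, including bit-fixing constraints and circuits.

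## 5 Further Related Work

The entropy bounds for key predistribution are due to Blom [3] and Blundo et al. [4]. Paterson and Stinson [17] prove storage bounds for schemes of a specific form, in which secrets are derived by hashing stored values together with identities. Our theorems place no restriction on the form of the scheme, but they bound its overall complexity rather than its storage.

Constrained pseudorandom functions for prefixes and intervals follow from one-way functions [6]. Davidson et al. [9] obtain bit-fixing constraints from one-way functions for a constant number of keys. The closest separation is Langrehr's [12], which goes in the direction opposite to ours. Bi, Dai and Ma [2] similarly separate single-key private constrained functions from key agreement.

Boneh et al. [5] rule out black-box identity-based encryption from trapdoor permutations. Their attack uses the fact that anyone can run the encryption algorithm, whereas both sides of an ID-NIKE need secret keys. Paterson and Srinivasan [16] convert ID-NIKE into identity-based encryption, but only for schemes with additional structure.

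Our proof uses several earlier ideas. The role of queries common to two parties was identified by Impagliazzo and Rudich [11]. Our loop that asks all likely queries, and the bound on its length, follow Barak and Mahmoody [1]. Covering hidden queries by sampled executions appears in [5] and in Canetti, Kalai and Paneth [7]. Learning to imitate a party whose secret has bounded entropy is the subject of Naor and Rothblum [15]. The new ingredient is the grid argument, which allows these methods to work together although the dealer's total work grows with the coalition.

## 6 Conclusion

Random oracles and trapdoor permutations do not free key predistribution from an advance bound on the coalition size. Every scheme built generically from them is broken by a coalition of size cubic in its complexity.

Three questions remain. We do not know whether storage alone must grow linearly with the coalition size, as it does without an oracle. Our argument does not cover generic groups without pairings. Finally, it leaves room for non-black-box constructions, which have succeeded for identity-based encryption [10].

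## Appendix A: The Attack

This appendix applies to both oracles. The *record* of an execution consists of its coins, queries and answers. Each query *touches* one *entry* of the oracle, and a record determines the entries touched. For a random oracle, an entry is a pair $(x,O(x))$. Entries of the trapdoor oracle are defined in Appendix C. Every execution makes at most $q$ queries.

Assign independent key generation coins to all identities, so that every key $k_u$ is defined. Write $G(u)$ for the execution that generates $k_u$, and $D(u,v)$ for the execution that derives $K_{u,v}$ from $k_u$. Set

$$n=k^3q^2,\qquad m=k^2qn=k^5q^3,\qquad \theta=\frac1{kq},\qquad L=k^2q^2 .$$

**The training experiment.** Choose a uniformly random tuple of distinct identities

$$a_0,\dots,a_{n-1},\qquad c_1,\dots,c_{n-1},\qquad b_1,\dots,b_m .$$

This is possible because $2n-1+m\le3m$. Eve knows all these names. She receives the helper keys $k_{a_1},\dots,k_{a_{n-1}}$ and runs $D(a_i,c_l)$ for all $1\le i,l<n$. Then, in each round $j=1,\dots,m$, she does the following.

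1. She runs $D(a_i,b_j)$ for $1\le i<n$.
2. She looks for a query that she has not yet asked and that $D(b_j,a_0)$ asks with probability at least $\theta$, conditioned on her current view. She asks the first such query in a fixed order. She repeats this until none remains or she has asked $L$ queries in this step.
3. She receives $k_{b_j}$ and runs $D(b_j,a_0)$.

The probabilities in step 2 are defined inductively, since each refers only to the part of Eve's strategy already specified. Let $E_j$ be her entire view after step 2 of round $j$. Let $B_j$ consist of $k_{b_j}$ and the record of $D(b_j,a_0)$.

The unknown that Eve is learning is the collection $S$ of records of the following $2n$ executions:

$$\text{Setup},\qquad G(a_0),\dots,G(a_{n-1}),\qquad D(a_0,c_1),\dots,D(a_0,c_{n-1}).$$

Let $T_j$ be the set of entries touched in $S$ or in $E_j$.

**The simulator.** Let $R$ assign an independent uniform answer of the appropriate length to every possible query. It is independent of the experiment. The procedure $\mathrm{Sim}(S,E_j,R)$ takes $k_{a_0}$ from $S$ and runs the derivation with the name $b_j$. It keeps a table of entries, initially $T_j$. A query that matches a stored entry is answered from the first such entry. Any other query is answered from $R$, and the resulting entry is stored. The simulator makes no real oracle queries.

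**The attack.** Eve chooses the identities as above and a uniform $j\in\{1,\dots,m\}$. She names the coalition $\{a_1,\dots,a_{n-1},b_1,\dots,b_{j-1}\}$ and the targets $a_0,b_j$. She runs the experiment until she has $E_j$. She then draws $\widetilde S$ from the conditional distribution of $S$ given $E_j$, using fresh randomness, and outputs the result of $\mathrm{Sim}(\widetilde S,E_j,R)$.

The coalition has at most $n+m\le2k^5q^3$ members. Even in the full experiment, Eve makes at most

$$n^2q+m(nq+L)\le3k^8q^6$$

queries. All probabilities below refer to the full experiment.

**Lemma 1.** *For every $j$, step 2 of round $j$ reaches its limit of $L$ queries with probability at most $1/k$.*

*Proof.* Let $N$ be the number of queries in this step. Given the view preceding it, each is a query of $D(b_j,a_0)$ with probability at least $\theta$. The queries are distinct, so at most $q$ of them are queries of that execution. Hence $\theta\,\mathbb E[N]\le q$. Markov's inequality gives $\Pr[N=L]\le q/(\theta L)=1/k$. ∎

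**Lemma 2.** *Let $\tau_j$ be the total variation distance between $(S,E_j,B_j)$ and $(\widetilde S,E_j,B_j)$. Then $\frac1m\sum_j\tau_j\le1/k$.*

*Proof.* Measure information in nats. Given the identities, $S$ is determined by the at most $2nq$ bits that its executions read. The identities are part of $E_1$, so $H(S\mid E_1)\le2nq\ln2$.

Put $E_{m+1}=(E_m,B_m)$. For every $j$, the view $E_{j+1}$ contains $(E_j,B_j)$. Therefore

$$\sum_{j=1}^m I(S;B_j\mid E_j)\le\sum_{j=1}^m\big(H(S\mid E_j)-H(S\mid E_{j+1})\big)\le2nq\ln2 .$$

Given $E_j$, the variables $\widetilde S$ and $B_j$ are independent, with the same marginals as $S$ and $B_j$. Thus the relative entropy between the two triples is $I(S;B_j\mid E_j)$. Pinsker's inequality [8] gives $\tau_j\le\sqrt{I(S;B_j\mid E_j)/2}$. By concavity of the square root,

$$\frac1m\sum_j\tau_j\le\sqrt{\frac{nq\ln2}{m}}\le\frac1k .\qquad∎$$

The next lemma is the grid argument. Let $X_j$ be the event that $D(a_0,b_j)$ touches an entry that lies outside $T_j$ and is touched by one of $G(b_1),\dots,G(b_j)$.

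**Lemma 3.** *For every $j$, $\Pr[X_j]\le2/k$.*

*Proof.* First consider the entries of $G(b_j)$. Condition on the oracle, the coins of the scheme, and $b_j$. This fixes these entries, of which there are at most $q$. Call $i\in\{0,\dots,n-1\}$ *bad* if $D(a_i,b_j)$ touches one of them that none of the other $n-1$ executions $D(a_{i'},b_j)$ touches.

Each entry makes at most one index bad. The names $a_0,\dots,a_{n-1}$ are exchangeable under the conditioning, so index $0$ is bad with probability at most $q/n\le 1/k$. If it is not bad, then every entry common to $D(a_0,b_j)$ and $G(b_j)$ was touched by Eve in step 1, and lies in $T_j$.

Now consider the entries of $G(b_1),\dots,G(b_{j-1})$. This time condition on the oracle, the coins of the scheme, and $b_1,\dots,b_{j-1}$. This fixes a set $U$ of at most $mq$ entries. Put $c_0=b_j$ and consider the $n^2$ executions

$$D(a_i,c_l),\qquad 0\le i,l<n .$$

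Call a cell $(i,l)$ *bad* if its execution touches an entry of $U$ that no other cell touches. At most $|U|$ cells are bad. The conditional distribution of the names is invariant under separate permutations of $(a_0,\dots,a_{n-1})$ and of $(c_0,\dots,c_{n-1})$. All cells are therefore equally likely to be bad, and

$$\Pr[(0,0)\text{ is bad}]\le\frac{mq}{n^2}=\frac1k .$$

Every cell with $i\ge1$ is recorded in $E_j$, and every cell $(0,l)$ with $l\ge1$ is recorded in $S$. So if $(0,0)$ is not bad, every entry of $U$ touched by $D(a_0,b_j)$ lies in $T_j$. A union bound over the two parts completes the proof. ∎

Let $Y_j$ be the event that $\mathrm{Sim}(S,E_j,R)$ makes a query that $D(b_j,a_0)$ also makes and that Eve has not asked in $E_j$.

**Lemma 4.** *Suppose that for every $j$,*

$$\Pr[\mathrm{Sim}(S,E_j,R)\ne K_{b_j,a_0}]\le\delta+\Pr[X_j]+\Pr[Y_j]+\eta.\tag{1}$$

*Then the attack fails with probability at most $\delta+6/k+\eta$.*

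*Proof.* Define $\widetilde Y_j$ as $Y_j$, with $\widetilde S$ in place of $S$. Given $E_j$, the pair $(\widetilde S,R)$ is independent of $B_j$. If step 2 stopped before its limit, then every query that Eve has not asked appears in $B_j$ with conditional probability less than $\theta$. The simulator makes at most $q$ queries. By Lemma 1,

$$\Pr[\widetilde Y_j]\le\frac1k+q\theta=\frac2k .$$

Both $Y_j$ and the event on the left of (1) are determined by $(S,E_j,B_j,R)$. Replacing $S$ by $\widetilde S$ changes the probability of each by at most $\tau_j$. In particular, $\Pr[Y_j]\le2/k+\tau_j$. Combining this with (1) and Lemma 3, the attack with index $j$ fails with probability at most

$$\delta+\frac4k+2\tau_j+\eta .$$

Average over $j$ and apply Lemma 2. ∎

## Appendix B: Random Oracles

**Proof of Theorem 1.** The bounds on the coalition and the queries were established in Appendix A. By Lemma 4, it remains to prove (1) with $\eta=0$.

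Fix $j$. Let $W_j$ consist of the records of $G(b_1),\dots,G(b_j)$ and $D(b_j,a_0)$. The triple $(S,E_j,W_j)$ is the transcript of a single oracle algorithm. This algorithm chooses the identities and produces $S$. It then runs Eve up to $E_j$, generating the keys $k_{b_i}$ as she needs them. Finally it runs $G(b_j)$ and $D(b_j,a_0)$. Every query it makes is recorded in the triple. Hence, conditioned on the triple, the oracle is uniform on all other points.

Define $O'$ to agree with $O$ on the recorded points and with $R$ elsewhere. Let $A$ be Alice's derivation with the name $b_j$, using her real key and the oracle $O'$. Jointly with $(S,E_j,W_j)$, the execution $A$ has the same distribution as $D(a_0,b_j)$. In particular, its output differs from $K_{b_j,a_0}$ with probability at most $\delta$.

The executions $A$ and $\mathrm{Sim}(S,E_j,R)$ coincide until they query a point recorded in $W_j$ whose entry is not in $T_j$. There are two cases for the first such point.

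- It was queried by one of $G(b_1),\dots,G(b_j)$. Then the event defining $X_j$ holds for $A$, which has probability $\Pr[X_j]$.
- It was queried by $D(b_j,a_0)$. Eve has not asked it, since its entry is not in $T_j$. Thus $Y_j$ holds.

If there is no such point, the two executions have the same output. This proves (1). ∎

## Appendix C: Trapdoor Permutations

The trapdoor oracle has two kinds of entries. An entry $(sk,pk)$ with $g(sk)=pk$ is touched by the query $g(sk)$. An entry $(pk,x,y)$ with $\pi_{pk}(x)=y$ is touched by $e(pk,x)$, and by $d(sk,y)$ whenever $g(sk)=pk$. Since $g(sk)$ is asked before $d(sk,y)$, a record determines the entries it touches.

Let $M=4k^8q^6$, and let $\kappa_0$ be the least integer with $2^{\kappa_0}\ge kM^2$. Call a query or an entry *long* if its length parameter is at least $\kappa_0$, and *short* otherwise.

We make two adjustments to the attack. First, Eve begins by reading all short entries, which become part of her view and hence of every $T_j$. This takes at most $4^{\kappa_0}\le4k^2M^4$ queries. Second, in step 2 she gives priority to queries of $g$. If $d(sk,y)$ has conditional probability at least $\theta$, then so does $g(sk)$. Thus she too asks $g(sk)$ before $d(sk,y)$. The proofs of Lemmas 1–4 apply without change.

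**Proof of Theorem 2.** By Lemma 4, it suffices to prove (1) with $\eta=1/k$.

Fix $j$ and define $W_j$ as in Appendix B. Sample the long entries lazily. First produce $S$, then $E_j$ together with $G(b_1),\dots,G(b_{j-1})$, then $G(b_j)$, and then $D(b_j,a_0)$. Last, produce Alice's real execution $A=D(a_0,b_j)$. The total number of long queries is at most

$$3k^8q^6+(2n+m+1)q\le M .$$

For a query that touches no existing entry, draw a uniform answer. If this answer would violate the permutation property, redraw it uniformly among the admissible values. During $A$, use $R$ for the first draw at each new query. This gives the correct distribution of the oracle, and $R$ is independent of $(S,E_j,W_j)$.

The executions $A$ and $\mathrm{Sim}(S,E_j,R)$ coincide until $A$ needs a redraw or touches an entry of $W_j$ outside $T_j$. A redraw in $A$ has probability at most $qM/2^{\kappa_0}$.

Suppose that the executions coincide up to a query that touches an entry of $W_j$ outside $T_j$. This entry is long. If one of $G(b_1),\dots,G(b_j)$ touched it, then $X_j$ holds. Otherwise it was first sampled during $D(b_j,a_0)$. Compare Alice's query with the query by which Bob created the entry. There are three cases.

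1. **The queries are identical.** Eve has not asked this query, since its entry is outside $T_j$. Thus $Y_j$ holds.

2. **They are inversion queries with different trapdoors.** The trapdoors have the same image under $g$. A collision among at most $M$ lazily sampled long entries of $g$ has probability at most $M^2/2^{\kappa_0+1}$.

3. **One is a forward query and the other an inversion query.** Then the second argument of Alice's query equals a newly sampled answer in $D(b_j,a_0)$. Her query is also a query of the simulator. The simulator's queries are determined by $(S,E_j,R)$, so they can be fixed before Bob's execution is sampled. Given the past, each of Bob's new long answers is uniform on at least $2^{\kappa_0}-M$ values. This case therefore has probability at most $q^2/(2^{\kappa_0}-M)$.

Since $q\le M/4$ and $M\le2^{\kappa_0}/2$, the three error terms sum to at most

$$\frac{qM}{2^{\kappa_0}}+\frac{M^2}{2^{\kappa_0+1}}+\frac{q^2}{2^{\kappa_0}-M}\le\frac{M^2}{2^{\kappa_0}}\le\frac1k .$$

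Outside these events, $X_j$, and $Y_j$, the simulator outputs $K_{a_0,b_j}$. This equals $K_{b_j,a_0}$ except with probability at most $\delta$. Thus (1) holds with $\eta=1/k$. ∎

## Appendix D: Black-Box Constructions

We use the standard fact that the trapdoor oracle is one-way against algorithms that make few queries (see, e.g., [5]). Precisely, let $sk,x\in\{0,1\}^\kappa$ be uniform, and give an algorithm $pk=g(sk)$ and $\pi_{pk}(x)$. If it makes $\mathrm{poly}(\kappa)$ queries, then it finds $x$ with probability at most $\mathrm{poly}(\kappa)2^{-\kappa}$, over the oracle and all coins. Indeed, it must either guess a preimage of $pk$ under $g$ or guess $x$, and each attempt succeeds with probability $O(2^{-\kappa})$.

**Proof of Theorem 3.** Suppose that a fully black-box construction exists, and instantiate it with the random trapdoor oracle. Its complexity $q(\lambda)$ is polynomial. For every fixed oracle its error tends to zero, so by bounded convergence its error averaged over the oracle also tends to zero.

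Apply Theorem 2 with $k=100$. For all large $\lambda$ there are enough identities, and Eve recovers the secret with probability at least $0.9$. She uses polynomially many corruptions and queries.

By Markov's inequality, for each such $\lambda$, her success probability is at least $0.8$ on a set of oracles of measure at least $1/2$. Hence, on a set of oracles of measure at least $1/2$, this happens for infinitely many $\lambda$. On each of these oracles she distinguishes the real secret from a uniform string with advantage at least $0.3$ infinitely often, by comparing the challenge with her guess. The reduction, given access to Eve, must then invert the trapdoor permutation with non-negligible probability.

The reduction and Eve together form one algorithm that makes polynomially many oracle queries. By the fact above, Markov's inequality, and the Borel–Cantelli lemma, for almost every oracle this algorithm inverts with probability at most $2^{-\kappa/2}$ for all large $\kappa$. This is a contradiction.

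One-way functions, key agreement, public-key encryption, and semi-honest oblivious transfer all have standard fully black-box constructions from trapdoor permutations over $\{0,1\}^\kappa$. Composing reductions proves the claim for these primitives.

Finally, truncate the output of $g$ to $\lfloor\kappa/2\rfloor$ bits. An algorithm with polynomially many queries finds a collision in this function with probability at most $\mathrm{poly}(\kappa)2^{-\kappa/2}$. The same argument, with $2^{-\kappa/4}$ in place of $2^{-\kappa/2}$, proves the claim for collision-resistant hashing. ∎
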